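\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\L{\mathcal L}
\def\H{\mathcal H}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\E{\mathcal E}
\def\e{\varepsilon}
\def\sgn{\operatorname{sgn}}
\def\proof{\noindent\textbf{Proof. }}
\def\QED{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Truncations and fractional powers\\ beyond the Markov range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
Let $\L$ be a diffusion operator with maximal $L^2$-regularity. We prove that $u\mapsto|u|$ is bounded and continuous in the form domain of $\L^s$ for $1<s<3/2$, with a bound depending only on $s$ and on the regularity constant. This extends the Hilbertian Bourdaud--Meyer theorem to a general class of operators, uniformly in the dimension. For the Laplacian in $\R^n$ we find the best constant, $\tan\frac{\pi(2s-1)}4$. It comes from a sharp almost orthogonality property of functions with disjoint supports, which holds in higher orders as well.}

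\medskip
\noindent{\footnotesize{\bf Keywords:} Higher order fractional operators; Truncations; Sharp constants.}

\noindent{\footnotesize{\bf Mathematics Subject Classification:} 46E35; 47H30; 35R11.}

\section{Introduction}

The extension method of \cite{CS,ST} was carried over in \cite{MN} to all non-integer powers $s>0$ of an abstract self-adjoint operator $\L$. This gives a linear theory for the form domains $\H^s_\L=\mathcal D(\L^{s/2})$. For $s\le1$, applications also rely on a nonlinear fact: if $\L$ is a Markov generator, then passing from $u$ to $|u|$ does not increase the energy. For $s>1$ it is not even clear that $|u|$ has finite energy.

For the Euclidean Laplacian, Bourdaud and Meyer \cite{BM} and Oswald \cite{Os} showed that the modulus is bounded in $H^s(\R^n)$ for $s<3/2$; see also \cite{Sa,Li}. These proofs restrict $u$ to straight lines, so they do not apply to a general $\L$, and they do not give the best constant. Musina and Nazarov \cite{MNt} found that for $1<s<3/2$ the modulus strictly \emph{increases} the energy of a sign-changing function. The analogous statement for the spectral Dirichlet and Neumann Laplacians was conjectured in \cite{N}.

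We give a criterion for the boundedness of the modulus in $\H^s_\L$ that involves no geometry, and we solve the extremal problem in $\R^n$.

\medskip
Let $X$ be a $\sigma$-finite measure space, $\H=L^2(X)$, and let $\mathcal K$ be a separable Hilbert space. All spaces are real. We are given a closed linear operator
$$\nabla:\W\subset\H\to L^2(X\to\mathcal K)$$
obeying the chain rule. This means that if $u_1,\dots,u_k\in\W$ and $F\in\mathcal C^1(\R^k)$ has bounded gradient and $F(0)=0$, then $F(u)\in\W$ and $\nabla F(u)=\sum_j\partial_jF(u)\nabla u_j$. As is well known \cite[Ch.~I]{BH}, it follows that for $u\in\W$
\begin{equation}\label{eq:local}
|u|\in\W,\qquad \nabla|u|=\sgn u\,\nabla u,\qquad \nabla u=0\ \text{ a.e. on }\{u=0\}.
\end{equation}
Boundary conditions are encoded in a subspace $\V\subseteq\W$, dense in $\H$, which is an ideal: if $v\in\V$, $w\in\W$ and $|w|\le|v|$, then $w\in\V$. The model cases are $\V=\W$, and $H^1_0(\Omega)\subset H^1(\Omega)$. Let $V\ge0$ be a measurable function such that the form
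$$\E(u,v)=\int_X(\nabla u\cdot\nabla v+Vuv)$$
is finite and closed on $\V$, and let $\L$ be the associated operator. The regularity assumption is
\begin{equation}\label{eq:H}
|\nabla u|\in\W\quad\text{and}\quad \big\|\nabla|\nabla u|\big\|+\|Vu\|\le K\|\L u\|\qquad\text{for any }u\in\mathcal D(\L).
\end{equation}
It holds with $K=1$ for the Dirichlet and Neumann Laplacians in every bounded convex domain, and on complete manifolds with nonnegative Ricci curvature. Further examples are in Section \ref{S:gen}.

We put $Q_s[u,v]=(\L^{s/2}u,\L^{s/2}v)$ and $Q_s[u]=Q_s[u,u]$. Smoothness at scale $\e>0$ is measured by
$$\omega_u(\e)=\|T_\e u\|,\qquad T_\e=\e^2\L(1+\e^2\L)^{-1}.$$

\begin{Theorem}\label{T:main}
Let $1<s<3/2$. The following facts hold.
\begin{enumerate}
\item[$i)$] If \eqref{eq:H} is satisfied, then $u\mapsto|u|$ maps $\H^s_\L$ continuously into itself, and
\begin{equation}\label{eq:main}
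\big\|\L^{s/2}|u|\big\|\le\frac{4K+16}{3-2s}\,\|\L^{s/2}u\|.
\end{equation}
\item[$ii)$] Under the same assumption, for any $u\in\H$ we have the endpoint estimate
$$\sup_{\e>0}\e^{-3/2}\omega_{|u|}(\e)\le(3K+10)\int_0^\infty r^{-5/2}\omega_u(r)\,dr.$$
\item[$iii)$] Whether or not \eqref{eq:H} holds, if $u,|u|\in\H^s_\L$ then $Q_s[|u|]\ge Q_s[u]$. The inequality is strict if $u$ changes sign and $e^{-t\L}$ is positivity improving.
\end{enumerate}
\end{Theorem}

Item $iii)$, which is the easy one, confirms the conjecture in \cite{N}. Some regularity assumption is needed in $i)$: for every $s>1$ the conclusion fails for a suitable uniformly elliptic operator in the plane, see Subsection \ref{SS:counter}.

Now let $\L=-\Delta$ in $\R^n$, so that $Q_s[u]=\int|\xi|^{2s}|\widehat u|^2d\xi$. For integer $s$, functions with disjoint supports are orthogonal. The next result measures exactly how much of this survives for non-integer orders. Nothing is assumed about the number, the shape or the mutual distance of the supports.

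\begin{Theorem}\label{T:angle}
Let $n\ge1$, $s>1/2$ and $2s\notin\mathbb N$. Let $u_1,\dots,u_N\in H^s(\R^n)$ satisfy $u_iu_j=0$ a.e. for $i\ne j$. Then
\begin{equation}\label{eq:angle}
(1-|\sin\pi s|)\sum_iQ_s[u_i]\ \le\ Q_s\Big[\sum_iu_i\Big]\ \le\ (1+|\sin\pi s|)\sum_iQ_s[u_i].
\end{equation}
Both constants are sharp, already for $N=2$.
\end{Theorem}

\begin{Corollary}\label{C:sharp}
Let $n\ge1$ and $u\in H^s(\R^n)$. The following inequalities hold and are sharp.
\begin{enumerate}
\item[$i)$] If $1<s<3/2$, then
$$Q_s[|u|]\le\tan^2\frac{\pi(2s-1)}4\;Q_s[u],\qquad Q_s[u^\pm]\le\frac1{\cos^2\pi s}\,Q_s[u].$$
\item[$ii)$] If $1/2<s<1$, then $Q_s[|u|]\ge\tan^2\frac{\pi(2s-1)}4\;Q_s[u]$.
\end{enumerate}
\end{Corollary}

In particular, the rate $(3-2s)^{-1}$ in \eqref{eq:main} is optimal.

\medskip
We make clear what is not achieved here. We do not know whether the constant in Corollary \ref{C:sharp} works for all operators with $K=1$. Moreover, truncation is only one of the two classical tools that are lost for $s>1$; the other one is rearrangement. We prove no rearrangement inequality, and in particular no Faber--Krahn inequality for fractional orders $s>1$. For $s=2$ that problem was recently settled in all dimensions, see \cite{DSZ} and the references therein.

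\medskip
The paper is organized as follows. Section \ref{S:line} deals with functions of one variable. Section \ref{S:nodal} contains the main new tool, a functional that measures the slope of $u$ near its zero set and is almost independent of the scale. The results stated above are proved in Section \ref{S:proofs}. Section \ref{S:gen} collects other nonlinearities, examples and counterexamples. A decomposition lemma is proved in the Appendix.

\medskip
{\footnotesize\noindent{\bf Notation.} The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$, and the Fourier transform is unitary. We write $u^\pm=\max\{\pm u,0\}$ and $\sgn0=0$. For an open interval $I$, we denote by $\widetilde H^s(I)$ the closure of $\mathcal C^\infty_c(I)$ in $H^s(\R)$. We often use the bounds $\|\nabla v\|\le\|\L^{1/2}v\|$ and $\|\L^{1/2}(1+\e^2\L)^{-1}\|\le(2\e)^{-1}$.}

\section{Functions of one variable}\label{S:line}

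In this section $\L=-d^2/dx^2$ on $\R$ and $s>1/2$. We put
$$\kappa_s=\frac{\Gamma(s+\frac12)^2}{\pi},\qquad c_s=\frac{\Gamma(1+2s)\sin\pi s}{\pi},\qquad B_s=\frac{\Gamma(s+\frac12)^2}{\Gamma(1+2s)},$$
so that $c_sB_s=\kappa_s\sin\pi s$.

We need two standard facts. First, if $u,v\in\mathcal C^\infty_c(\R)$ have disjoint supports, then
\begin{equation}\label{eq:kernel}
Q_s[u,v]=-c_s\iint\frac{u(x)v(y)}{|x-y|^{1+2s}}\,dxdy.
\end{equation}
Second, $Q_s$ is invariant under the Kelvin transform $u\mapsto|x|^{2s-1}u(1/x)$ on $\mathcal C^\infty_c(\R\setminus\{0\})$. Both are evident for $-1/2<s<0$, where $Q_s$ is the Riesz energy, and they extend to $s>0$ by analyticity in $s$.

For an open interval $I\ne\R$ we define
$$\frac1{\delta_I(x)}=\int_{\R\setminus I}\frac{dz}{(x-z)^2}\quad(x\in I),\qquad
\frac1{\eta_I(y)}=\int_I\frac{dz}{(y-z)^2}\quad(y\notin\overline I).$$
If $I$ is a half-line, both functions are the distance to its endpoint. The inversion $x\mapsto1/x$ maps $I=(0,\ell)$ onto the half-line $I^*=(1/\ell,\infty)$, and
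\begin{equation}\label{eq:inv}
\delta_I(x)=x^2\delta_{I^*}(1/x),\qquad \eta_I(y)=y^2\eta_{I^*}(1/y).
\end{equation}

The first item below is a known Hardy inequality, see \cite[Theorem 329]{HLP} and, for $s<1$, \cite{BD,LS}. We include the proof because one of its formulae is needed later.

\begin{Lemma}\label{L:hardy}
Let $I\ne\R$ be an open interval.
\begin{itemize}
\item[$i)$] $\displaystyle Q_s[u]\ge\kappa_s\int_Iu^2\delta_I^{-2s}dx$ for any $u\in\mathcal C^\infty_c(I)$;
\item[$ii)$] $\displaystyle\int_{\R\setminus I}\frac{\eta_I(y)^{s-1/2}}{|x-y|^{1+2s}}\,dy=B_s\,\delta_I(x)^{-s-1/2}$ for any $x\in I$.
\end{itemize}
\end{Lemma}

\proof
By \eqref{eq:inv} and the Kelvin invariance, it is enough to treat $I=(0,\infty)$. Then $ii)$ is the Beta integral.

To prove $i)$, define $f$ by $\widehat f=(i\xi)^s\widehat u$. Then $f$ vanishes on $(-\infty,0)$, $\|f\|^2=Q_s[u]$, and
$$u(x)=\frac1{\Gamma(s)}\int_0^x(x-y)^{s-1}f(y)\,dy.$$
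Write $u(x)=x^{s-1/2}\phi(\log x)$ and $f(x)=x^{-1/2}\gamma(\log x)$. The last formula says that $\phi$ is the convolution of $\gamma$ with a positive integrable kernel, whose multiplier is $\Gamma(\frac12+i\tau)/\Gamma(s+\frac12+i\tau)$. Hence
\begin{equation}\label{eq:mellin}
Q_s[u]=\int_\R\Big|\frac{\Gamma(s+\frac12+i\tau)}{\Gamma(\frac12+i\tau)}\Big|^2|\widehat\phi(\tau)|^2d\tau .
\end{equation}
Since the kernel is positive, the weight in \eqref{eq:mellin} is smallest at $\tau=0$, where it equals $\kappa_s$. Finally, $\|\phi\|^2=\int u^2x^{-2s}dx$.
\QED

\begin{Lemma}\label{L:schur}
Let $\{I_k\}$ be pairwise disjoint open intervals and let $u_k\in\widetilde H^s(I_k)$. Then
$$\sum_{k\ne l}\big|Q_s[u_k,u_l]\big|\le|\sin\pi s|\sum_kQ_s[u_k].$$
\end{Lemma}

\proof
We can assume that the family is finite, that it has at least two members, and that $u_k\in\mathcal C^\infty_c(I_k)$. Let $h=\delta_{I_k}^{s-1/2}$ on $I_k$. If $y\in I_l$ and $l\ne k$, then $I_k\subset\R\setminus I_l$, whence $\delta_{I_l}(y)\le\eta_{I_k}(y)$. Since $s>1/2$, this gives $h\le\eta_{I_k}^{s-1/2}$ on $\bigcup_{l\ne k}I_l$. We insert
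$$2|u_k(x)u_l(y)|\le u_k(x)^2\frac{h(y)}{h(x)}+u_l(y)^2\frac{h(x)}{h(y)}$$
into \eqref{eq:kernel} and use $ii)$ in Lemma \ref{L:hardy}. We get
$$\sum_{k\ne l}|Q_s[u_k,u_l]|\le|c_s|\sum_k\int_{I_k}\frac{u_k(x)^2}{h(x)}\int_{\R\setminus I_k}\frac{\eta_{I_k}(y)^{s-1/2}}{|x-y|^{1+2s}}\,dy\,dx
=|c_s|B_s\sum_k\int_{I_k}\frac{u_k^2}{\delta_{I_k}^{2s}}\,dx.$$
As $|c_s|B_s=\kappa_s|\sin\pi s|$, item $i)$ in Lemma \ref{L:hardy} concludes the proof.
\QED

\begin{Lemma}\label{L:extremal}
There are nontrivial, nonnegative functions $v_\e\in\mathcal C^\infty_c(0,\infty)$ such that, with $\check v_\e(x)=v_\e(-x)$,
$$Q_s[v_\e,\check v_\e]\big/Q_s[v_\e]\to-\sin\pi s\qquad\text{as }\e\to0.$$
\end{Lemma}

\proof
Fix $0\le\phi\in\mathcal C^\infty_c(\R)$ with $\|\phi\|=1$, and let $v_\e(x)=x^{s-1/2}\phi(\e\log x)$. By \eqref{eq:mellin} we have $\e Q_s[v_\e]\to\kappa_s$. By \eqref{eq:kernel},
$$\e Q_s[v_\e,\check v_\e]=-\e c_s\iint\frac{\phi(\e a)\phi(\e b)}{(2\cosh\frac{a-b}2)^{1+2s}}\,da\,db\ \to\ -c_sB_s=-\kappa_s\sin\pi s.$$
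\QED

\section{The nodal functional}\label{S:nodal}

We return to the abstract setting and assume \eqref{eq:H}. For $u\in\V$ and $\e>0$ we put
$$g=|\nabla u|,\qquad R=\sqrt{u^2+\e^2g^2},\qquad Z_\e(u)=\sqrt\e\,\Big\|\frac{g^2}{R}\Big\|.$$
Quotients having $g$ as a factor are set equal to zero where $g=0$. The ratio $|u|/g$ plays the role of the distance to the zero set. To motivate the definition, note that for a smooth function with a compact regular zero set one expects $Z_\e(u)^2$ to be close to $\pi\int_{\{u=0\}}|\nabla u|^2$ for small $\e$; this will not be used. Homogeneous functions of $u$ and $|\nabla u|$ also appear, for a different purpose, in \cite{DSZ}.

\begin{Lemma}\label{L:Z}
Let $\e,\e'>0$.
\begin{itemize}
\item[$i)$] $Z_\e(u)\le\e^{-1/2}\|\nabla u\|$ for any $u\in\V$;
\item[$ii)$] $|Z_\e(u)-Z_\e(v)|\le\e^{-3/2}\|u-v\|+2\e^{-1/2}\|\nabla(u-v)\|$ for any $u,v\in\V$;
\item[$iii)$] $|Z_\e(u)-Z_{\e'}(u)|\le(1+2K)\,|\sqrt\e-\sqrt{\e'}|\,\|\L u\|$ for any $u\in\mathcal D(\L)$.
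\end{itemize}
\end{Lemma}

\proof
We have $Z_\e(u)=\e^{-1/2}\|\Theta(u/\e,g)\|$, where $\Theta(a,g)=g^2/\sqrt{a^2+g^2}$. Since $\Theta\le g$, $|\partial_a\Theta|\le1$ and $|\partial_g\Theta|\le2$, items $i)$ and $ii)$ follow.

To prove $iii)$ we can assume that $g\not\equiv0$. The function $Y(\e)=Z_\e(u)^2=\int\e g^4R^{-2}$ is then positive and of class $\mathcal C^1$, with
$$Y'(\e)=\int_X\frac{g^4(u^2-\e^2g^2)}{R^4}.$$
For $\eta>0$ we put
$$R_\eta=\sqrt{R^2+\eta^2},\qquad w=\frac{ug^2}{R_\eta^2}.$$
As a function of the pair $(u,g)$, $w$ vanishes at the origin and has the bounded derivatives
$$\partial_uw=\frac{g^2(\e^2g^2+\eta^2-u^2)}{R_\eta^4},\qquad \partial_gw=\frac{2ug(u^2+\eta^2)}{R_\eta^4}.$$
Thus $w\in\W$ by \eqref{eq:H}, and $w\in\V$ because $|w|\le\e^{-2}|u|$. The identity $\E(u,w)=(\L u,w)$ reads
$$\int_Xg^2\,\partial_uw=\int_X(\L u-Vu)\,w-\int_X\partial_gw\;\nabla g\cdot\nabla u.$$
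Here $|w|\le g^2/R$ and $g|\partial_gw|\le2g^2/R$. The integrand on the left is dominated by $\e^{-2}g^2$, so the left-hand side tends to $-Y'(\e)$ as $\eta\to0$. Therefore
$$|Y'(\e)|\le\big(\|\L u\|+\|Vu\|+2\|\nabla g\|\big)\Big\|\frac{g^2}R\Big\|\le(1+2K)\|\L u\|\sqrt{\frac{Y(\e)}\e}\,.$$
We divide by $2\sqrt Y$ and integrate to get $iii)$.
\QED

The next lemma shows that $Z_\e$ controls the singularity created by the modulus.

\begin{Lemma}\label{L:kink}
For any $u\in\mathcal D(\L)$ and $\e>0$,
$$\omega_{|u|}(\e)\le\tfrac32\,\e^{3/2}Z_\e(u)+(1+K)\,\e^2\|\L u\|.$$
\end{Lemma}

\proof
Let $\phi\in\V$ be bounded, and let $\sigma=u/R_\eta$, with $R_\eta$ as above. By the chain rule $\sigma\phi\in\W$, and $\sigma\phi\in\V$ because $|\sigma|\le1$. From \eqref{eq:local} and $\E(u,\sigma\phi)=(\L u,\sigma\phi)$ we obtain
$$\E(|u|,\phi)=\int_X(\sgn u-\sigma)\nabla u\cdot\nabla\phi+\int_X\phi\,\big(\sigma\L u+(\sgn u-\sigma)Vu-\nabla\sigma\cdot\nabla u\big).$$
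We have $|\sgn u-\sigma|\le1$ and
$$|\nabla\sigma\cdot\nabla u|\le\frac{(\e^2g^2+\eta^2)g^2}{R_\eta^3}+\frac{\e^2|u|g^2}{R_\eta^3}|\nabla g|\le\frac{g^2}R+|\nabla g|.$$
Further, as $\eta\to0$,
$$|\sgn u-\sigma|\,g\to\frac{R-|u|}R\,g\le\frac{\e g^2}R\qquad\text{a.e.}$$
Passing to the limit by dominated convergence and using \eqref{eq:H}, we find
\begin{equation}\label{eq:weak}
|\E(|u|,\phi)|\le\e^{-1/2}Z_\e(u)\big(\e\|\nabla\phi\|+\|\phi\|\big)+(1+K)\|\L u\|\,\|\phi\|.
\end{equation}
This extends to any $\phi\in\V$, since $k\tanh(\phi/k)\to\phi$ in the form norm as $k\to\infty$.

Now take $\phi=\e^2(1+\e^2\L)^{-1}T_\e|u|$. Then
$$\E(|u|,\phi)=\omega_{|u|}(\e)^2,\qquad\|\phi\|\le\e^2\omega_{|u|}(\e),\qquad\|\nabla\phi\|\le\tfrac\e2\,\omega_{|u|}(\e),$$
and the lemma follows from \eqref{eq:weak}.
\QED

We now let the function vary together with the scale. The final step, which uses that the modulus is Lipschitz in $L^2$, is borrowed from nonlinear interpolation \cite{Ta,Sa}.

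\begin{Theorem}\label{T:scale}
For any $u\in\H$ and $\e>0$,
\begin{equation}\label{eq:scale}
\omega_{|u|}(\e)\le(K+2)\,\omega_u(\e)+\frac{3(2K+9)}4\int_1^\infty\tau^{-5/2}\,\omega_u(\e\tau)\,d\tau.
\end{equation}
\end{Theorem}

\proof
Let $u_\e=(1+\e^2\L)^{-1}u$ and write $\omega=\omega_u$. Then
$$\|u-u_\e\|=\e^2\|\L u_\e\|=\omega(\e),\qquad \partial_\e u_\e=-\frac2\e(1+\e^2\L)^{-1}T_\e u.$$
It follows that $\|\partial_\e u_\e\|\le2\e^{-1}\omega(\e)$ and $\|\nabla\partial_\e u_\e\|\le\e^{-2}\omega(\e)$.

By $ii)$ and $iii)$ in Lemma \ref{L:Z}, the function $z(\e)=Z_\e(u_\e)$ is locally Lipschitz on $(0,\infty)$, and a.e.
$$|z'(\e)|\le\Big(2+2+\frac{1+2K}2\Big)\e^{-5/2}\omega(\e)=\frac{2K+9}2\,\e^{-5/2}\omega(\e).$$
By $i)$ in the same lemma, $z(\e)\le\frac12\e^{-3/2}\|u\|\to0$ as $\e\to\infty$. Hence
$$\e^{3/2}z(\e)\le\frac{2K+9}2\int_1^\infty\tau^{-5/2}\omega(\e\tau)\,d\tau.$$
Finally, $T_\e$ is a contraction and $\big\||u|-|u_\e|\big\|\le\omega(\e)$. Thus Lemma \ref{L:kink}, applied to $u_\e$, gives
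$$\omega_{|u|}(\e)\le\omega(\e)+\omega_{|u_\e|}(\e)\le(K+2)\,\omega(\e)+\tfrac32\,\e^{3/2}z(\e).$$
\QED

\section{Proof of the main results}\label{S:proofs}

\paragraph{Proof of Theorem \ref{T:main}}
Let $\mathcal Y=L^2(\R_+;\e^{-1-2s}d\e)$. By the spectral theorem, for any $v\in\H$
$$\|\omega_v\|_{\mathcal Y}^2=Q_s[v]\int_0^\infty\frac{t^{3-2s}}{(1+t^2)^2}\,dt,$$
and both sides are infinite if $v\notin\H^s_\L$. Since $\|\omega_u(\tau\,\cdot)\|_{\mathcal Y}=\tau^s\|\omega_u\|_{\mathcal Y}$, estimate \eqref{eq:scale} and Minkowski's inequality give
$$\|\omega_{|u|}\|_{\mathcal Y}\le\Big(K+2+\frac{3(2K+9)}{2(3-2s)}\Big)\|\omega_u\|_{\mathcal Y}.$$
This implies \eqref{eq:main}, as $3-2s<1$.

To prove continuity, let $u_k\to u$ in $\H^s_\L$. Denote the right-hand side of \eqref{eq:scale} by $M\omega_u$, so that $M$ is a bounded linear operator in $\mathcal Y$. The functions $\omega_{|u_k|-|u|}$ do not exceed $\|u_k-u\|$, hence they tend to zero pointwise. They are dominated by $M\omega_{u_k}+M\omega_u$, which converges in $\mathcal Y$. Thus they tend to zero in $\mathcal Y$, and $i)$ is proved.

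Since $\omega_u$ is nondecreasing, we have $\omega_u(\e)\le\frac32\int_1^\infty\tau^{-5/2}\omega_u(\e\tau)\,d\tau$. Hence $ii)$ follows from \eqref{eq:scale}.

It remains to prove $iii)$. We have $u^\pm\in\H^s_\L$ and $Q_s[|u|]-Q_s[u]=4Q_s[u^+,u^-]$. Moreover, $(u^+,u^-)=0$, and $\E(u^+,u^-)=0$ by \eqref{eq:local}. Recall that for $1<s<2$
$$\lambda^s=\frac1{\Gamma(-s)}\int_0^\infty(e^{-t\lambda}-1+t\lambda)\frac{dt}{t^{1+s}},\qquad\Gamma(-s)>0.$$
By the spectral theorem we infer that
$$Q_s[u^+,u^-]=\frac1{\Gamma(-s)}\int_0^\infty\big(e^{-t\L}u^+,u^-\big)\frac{dt}{t^{1+s}}.$$
The semigroup preserves positivity by the Beurling--Deny criterion, and $iii)$ follows.
\QED

\paragraph{Proof of Theorem \ref{T:angle}}
We put $\varsigma=|\sin\pi s|$ and divide the proof into three steps.

\medskip\noindent{\bf Step 1.} Let $n=1$. The functions $u_i$ are continuous. Let $O_i$ be the interior of the support of $u_i$. The open set $\{u_i\ne0\}$ is dense in $O_i$, so the sets $O_i$ are pairwise disjoint. We can assume that none of them is $\R$. Any point outside $O_i$ is a limit of points near which $u_i$ vanishes identically. Hence the continuous functions $u_i^{(j)}$, $j<s-\frac12$, vanish outside $O_i$.

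By Lemma \ref{L:dec} in the Appendix, $u_i$ is the sum in $H^s(\R)$ of its restrictions $u_I\in\widetilde H^s(I)$ to the components $I$ of $O_i$, and
$$D:=\sum_i\sum_{I\subset O_i}Q_s[u_I]<\infty.$$
Let $S$ be the sum of $|Q_s[u_I,u_J]|$ over ordered pairs of distinct components of the same $O_i$. Let $S'$ be the analogous sum over pairs of components of different sets. Lemma \ref{L:schur} gives $S+S'\le\varsigma D$, while $\sum_iQ_s[u_i]\ge D-S$. Therefore
$$\Big|\sum_{i\ne j}Q_s[u_i,u_j]\Big|\le S'\le\varsigma(D-S)\le\varsigma\sum_iQ_s[u_i],$$
which is \eqref{eq:angle}.

\medskip\noindent{\bf Step 2.} Let $n\ge2$. We average over lines, as in \cite{LS}. The integral of $|\xi\cdot\theta|^{2s}$ over $\theta\in\mathbb S^{n-1}$ is a multiple of $|\xi|^{2s}$. Hence, for any $u\in L^2(\R^n)$,
\begin{equation}\label{eq:lines}
Q_s[u]=C_{n,s}\int_{\mathbb S^{n-1}}\int_{\theta^\perp}Q_s\big[u(z+\cdot\,\theta)\big]\,dz\,d\theta,
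\end{equation}
where both sides may be infinite. Step 1 applies on almost every line, and \eqref{eq:angle} follows by integration.

\medskip\noindent{\bf Step 3.} For $n=1$, sharpness follows by taking $u_1=v_\e$ and $u_2=\pm\check v_\e$ from Lemma \ref{L:extremal}. For $n\ge2$ we multiply these functions of $x_1$ by $\chi(\rho x')$, where $0\le\chi\in\mathcal C^\infty_c(\R^{n-1})$ and $\|\chi\|=1$. It suffices to notice that $\rho^{n-1}Q_s[v(x_1)\chi(\rho x')]\to Q_s[v]$ as $\rho\to0$, for any $v\in\mathcal C^\infty_c(\R)$.
\QED

\paragraph{Proof of Corollary \ref{C:sharp}}
First, $u^\pm\in H^s(\R^n)$. This is classical for $s<1$, and follows from Theorem \ref{T:main} for $s>1$. We apply \eqref{eq:angle} to the pairs $(u^+,u^-)$ and $(u^+,-u^-)$, and get
$$\frac{1-\varsigma}{1+\varsigma}\,Q_s[u]\le Q_s[|u|]\le\frac{1+\varsigma}{1-\varsigma}\,Q_s[u].$$
Since $\frac{1-\sin\pi s}{1+\sin\pi s}=\tan^2\frac{\pi(2s-1)}4$, these are the stated bounds for $|u|$.

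Next, \eqref{eq:angle} applied to $(tu^+,u^-/t)$, $t>0$, gives $|Q_s[u^+,u^-]|\le\varsigma\,Q_s[u^+]^{1/2}Q_s[u^-]^{1/2}$. Hence $Q_s[u]\ge(1-\varsigma^2)Q_s[u^\pm]$.

For sharpness use $u=v_\e-\check v_\e$ in the bounds for $|u|$, and $u=\pm(v_\e-\varsigma\check v_\e)$ in the bound for $u^\pm$. Then argue as in Step 3 above.
\QED

\begin{Remark}\rm
For $s<1/2$ the lower bound in \eqref{eq:angle} fails with any positive constant. Indeed, take $0\ne u\in\mathcal C^\infty_c(\R^n)$ and $E_k=\{\sin kx_1>0\}$. The functions $u1_{E_k}\in H^s(\R^n)$ converge to $u/2$ weakly but not strongly in $L^2$. By compactness, $Q_s[u1_{E_k}]\to\infty$, although $u1_{E_k}+u1_{\R^n\setminus E_k}=u$ is fixed.
\end{Remark}

\section{Generalizations and examples}\label{S:gen}

\subsection{Other nonlinearities}

Assume that $\V=\W$ and $V=0$, and that \eqref{eq:H} holds. Fix $c\in\R$. In Section \ref{S:nodal} we can replace $u$ by $u-c$ in the definitions of $R$, $w$ and $\sigma$, and replace $|u|$ by $|u-c|-|c|$. The test functions $w$ and $\sigma\phi$ still belong to $\W$, and all estimates are unchanged. Thus \eqref{eq:scale} and \eqref{eq:main} hold for $|u-c|-|c|$, uniformly in $c$.

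If $F$ is Lipschitz, $F(0)=0$ and $F'$ has bounded variation, then
$$F(t)=at+\frac12\int_\R\big(|t-c|-|c|\big)\,dF'(c),\qquad a=\frac{F'(-\infty)+F'(+\infty)}2.$$
Minkowski's inequality gives the next result.

\begin{Corollary}
Under the above assumptions, for $1<s<3/2$ and $u\in\H^s_\L$ we have
$$\|\L^{s/2}F(u)\|\le\Big(|a|+\frac{2K+8}{3-2s}\operatorname{Var}F'\Big)\|\L^{s/2}u\|.$$
In particular, $\H^s_\L\cap L^\infty$ is an algebra.
\end{Corollary}

For the last assertion take $F(t)=t^2$ for $|t|\le\|u\|_\infty$, extended affinely.

\subsection{Examples}

In each of the following cases \eqref{eq:H} follows from a known estimate for the second derivatives and from the pointwise bound $|\nabla|\nabla u||\le|\nabla^2u|$.

The Dirichlet and the Neumann Laplacians in a bounded convex domain satisfy $\|\nabla^2u\|\le\|\Delta u\|$, see \cite[Ch.~3]{Gr}. Thus $K=1$, and the constant in \eqref{eq:main} is $20/(3-2s)$ for all such domains in all dimensions. The same holds for the Dirichlet Laplacian in a smooth bounded mean convex domain, by Reilly's formula.

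On a complete Riemannian manifold with measure $e^{-W}d\mathrm{vol}$ and $\mathrm{Ric}+\nabla^2W\ge0$, the integrated Bochner formula gives $K=1$. The same is true for the Ornstein--Uhlenbeck operator on Wiener space. If only $\mathrm{Ric}+\nabla^2W\ge-\mu$ with $\mu>0$, we take $V=\mu$ and obtain $K=2$.

Sub-Laplacians on Carnot groups satisfy \eqref{eq:H} by \cite{Fo}. The operators $-\Delta+V$ in $\R^n$ satisfy it whenever $V\ge0$ is in the reverse H\"older class of exponent $2$, by \cite{AB}.

\subsection{Counterexamples}\label{SS:counter}

Let $1<s<2$. If $|u|\in\H^s_\L$, then the moment inequality gives
\begin{equation}\label{eq:test}
|\E(|u|,\phi)|\le C\|\L^{1-s/2}\phi\|\le C\|\phi\|^{s-1}\E(\phi,\phi)^{1-s/2}\qquad\text{for any }\phi\in\V.
\end{equation}
Below, $\chi$ is a smooth, compactly supported radial cutoff which equals $1$ near the origin. We use \eqref{eq:test} with $\phi=\chi(\cdot/\e)$ and $\e\to0$; we also take $\chi\ge0$.

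Consider first the Bessel operator $\mathbb D_b=-|y|^{-b}\partial_y(|y|^b\partial_y)$ of \cite{MN}, with $0<b<1$, acting on all of $L^2(\R;|y|^bdy)$. The function $u=\sgn y\,|y|^{1-b}\chi$ belongs to its domain, and $\E(|u|,\phi)=-2(1-b)$ for small $\e$. The right-hand side of \eqref{eq:test} is of order $\e^{s-(3-b)/2}$. Hence $|u|\notin\H^s_\L$ if $s>(3-b)/2$.

Next, let $0<\alpha<1$ and consider in the plane the uniformly elliptic form
$$\E(u,u)=\int\big(u_r^2+\alpha^2r^{-2}u_\theta^2\big)\,dx.$$
The function $u=r^\alpha\cos\theta\,\chi$ belongs to $\mathcal D(\L)$, and for small $\e$
$$\E(|u|,\phi)=-2\alpha^2\int_\R|x_2|^{\alpha-1}\phi(0,x_2)\,dx_2=-c\,\e^\alpha,\qquad c>0.$$
The right-hand side of \eqref{eq:test} is now of order $\e^{s-1}$. Hence $|u|\notin\H^s_\L$ if $s>1+\alpha$.

Since $\alpha$ can be arbitrarily small, no range of exponents $s>1$ works for all diffusion operators, even for those with two-sided Gaussian heat kernel bounds.

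\appendix
\section{Decomposition along components}

\begin{Lemma}\label{L:dec}
Let $s>1/2$ and $2s\notin\mathbb N$. Let $O\ne\R$ be an open subset of $\R$, and let $u\in H^s(\R)$ satisfy $u^{(j)}=0$ outside $O$ for $0\le j<s-\frac12$. Then $u_I=u1_I\in\widetilde H^s(I)$ for any component $I$ of $O$. Moreover, $\sum_IQ_s[u_I]<\infty$ and $u=\sum_Iu_I$ in $H^s(\R)$.
\end{Lemma}

\proof
The restriction of $u$ to $I$ has zero traces, so it belongs to $H^s_0(I)$. Since $s-\frac12$ is not an integer, extension by zero is bounded from $H^s_0(I)$ into $\widetilde H^s(I)$; see \cite[Ch.~1, Theorems 11.4 and 11.5]{LM}.

Let $k=\lfloor s\rfloor$ and
$$[u]_I^2=\iint_{I\times I}\frac{|u^{(k)}(x)-u^{(k)}(y)|^2}{|x-y|^{1+2(s-k)}}\,dxdy.$$
Suppose that $I$ is bounded. This seminorm vanishes only on polynomials of degree at most $k$. Such a polynomial in $H^s_0(I)$ has a zero of order at least $\max\{k,1\}$ at each endpoint, so it is trivial. By compactness, $Q_s[u_I]\le C[u]_I^2$, and by scaling $C$ does not depend on $I$.

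At most two components are unbounded, and $\sum_I[u]_I^2\le[u]_\R^2<\infty$. Hence $\sum_IQ_s[u_I]<\infty$. By Lemma \ref{L:schur}, the series $\sum_Iu_I$ is Cauchy with respect to $Q_s$. It converges to $u$ in $L^2$, and therefore in $H^s(\R)$.
\QED

\begin{thebibliography}{99}\footnotesize
\bibitem{AB} P. Auscher, B. Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, Ann. Inst. Fourier 57 (2007).
\bibitem{BD} K. Bogdan, B. Dyda, The best constant in a fractional Hardy inequality, Math. Nachr. 284 (2011).
\bibitem{BH} N. Bouleau, F. Hirsch, Dirichlet Forms and Analysis on Wiener Space, de Gruyter, 1991.
\bibitem{BM} G. Bourdaud, Y. Meyer, Fonctions qui op\`erent sur les espaces de Sobolev, J. Funct. Anal. 97 (1991).
\bibitem{CS} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007).
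\bibitem{DSZ} G. Dai, Y. Sun, Y. Zhang, Rayleigh's conjecture for clamped plates in dimensions six and higher, arXiv:2612.19965.
\bibitem{Fo} G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, Ark. Mat. 13 (1975).
\bibitem{Gr} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, Inequalities, Cambridge Univ. Press, 1952.
\bibitem{Li} D. Li, On fractional smoothness of modulus of functions, arXiv:2106.06798.
\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications I, Springer, 1972.
\bibitem{LS} M. Loss, C. Sloane, Hardy inequalities for fractional integrals on general domains, J. Funct. Anal. 259 (2010).
\bibitem{MNt} R. Musina, A. I. Nazarov, A note on truncations in fractional Sobolev spaces, arXiv:1701.04425.
\bibitem{MN} R. Musina, A. I. Nazarov, Fractional operators as traces of operator-valued curves, arXiv preprint (2022).
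\bibitem{N} A. I. Nazarov, Variety of fractional Laplacians, Proc. Int. Congr. Math. 2022.
\bibitem{Os} P. Oswald, On the boundedness of the mapping $f\to|f|$ in Besov spaces, Comment. Math. Univ. Carolin. 33 (1992).
\bibitem{Sa} G. Savar\'e, On the regularity of the positive part of functions, Nonlinear Anal. 27 (1996).
\bibitem{ST} P. R. Stinga, J. L. Torrea, Extension problem and Harnack's inequality for some fractional operators, Comm. Partial Differential Equations 35 (2010).
\bibitem{Ta} L. Tartar, Interpolation non lin\'eaire et r\'egularit\'e, J. Funct. Anal. 9 (1972).
\end{thebibliography}
\end{document}
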